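# Ultracharacters of the inverse hull without least common multiples

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification:* 20M18, 46L55.

**Abstract.** For a $0$-left cancellative semigroup with least common multiples, Exel and Steinberg described the ultracharacters of the inverse hull in terms of quasi-maximal strings and ground ultracharacters, leaving both classes undetermined. We extend their classification to an invariant set of ultracharacters of an arbitrary $0$-left cancellative semigroup, determine both classes within that set, and say exactly when the set contains every ultracharacter. It does so under *weak alignment*, a condition strictly weaker than finite alignment. Weak alignment is also necessary and sufficient for a combinatorial model of the whole tight spectrum. For every countable semigroup with right local units, the ultracharacters given by strings form a dense $G_\delta$ in the tight spectrum, while an uncountable one may have none.

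## 1. Introduction

The unit space of the tight groupoid of an inverse semigroup is the closure of the set of ultracharacters of its idempotent semilattice [5]. When the inverse semigroup comes from a graph, the ultracharacters correspond to maximal paths. Spielberg extended this picture to finitely aligned categories of paths [15], and then to finitely aligned left cancellative small categories [16].

Exel and Steinberg [7] took up the problem for a $0$-left cancellative semigroup $S$, a setting which also includes languages and quotients of categories by ideals. Paths are replaced by *strings*, and a character $\varphi$ is studied through the set $\sigma_\varphi$ of those $s$ for which $\varphi(sS\setminus\{0\})=1$. Their main theorem [7, 17.11] assumes that $S$ admits least common multiples. It says that every ultracharacter either comes from an open *quasi-maximal* string or is a translate of a *ground* ultracharacter, meaning one with $\sigma_\varphi=\emptyset$.

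That theorem determines neither ingredient. A string is called quasi-maximal precisely when it gives an ultracharacter, and the ground ultracharacters have to be known beforehand. In [7, 16.22] the authors ask for an intrinsic characterization of quasi-maximal strings, for conditions under which they are all maximal, and for a characterization of the strings giving tight characters.

We call a character $\varphi$ *aligned* if $\sigma_\psi$ is directed for every $\psi$ in its orbit. Every character is aligned exactly when $S$ admits least common multiples. Our main result, Theorem (4.4), lists the aligned ultracharacters of an arbitrary $0$-left cancellative semigroup, without repetition, by conditions on the multiplication of $S$. Corollary (4.5) shows that the Exel–Steinberg dichotomy, with its uniqueness clause, holds if and only if this list is complete.

The list is complete when $S$ is *weakly aligned*. This means that each $sS\cap tS$ is covered, in the sense of semilattices, by finitely many sets $rS$ with $r$ a common multiple of $s$ and $t$. The class contains all finitely aligned semigroups, with or without local units. It also contains the $ax+b$ monoid of every ring of algebraic integers, which is not finitely aligned when the class number exceeds one. Here the classification takes the simpler form (6.4). Theorem (7.2) extends it to a model of the entire tight spectrum and shows that weak alignment is the exact hypothesis for that model. Corollaries (4.3) and (7.3) answer the first and third questions above.

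We do not classify the ultracharacters which are not aligned. They form a meagre set when $S$ is countable and has right local units (5.1), but an uncountable $S$ may have no others (8.3). As for the second question, (6.4) gives a criterion in the presence of right local units, and (8.6) shows that no first-order condition on $S$ can be both necessary and sufficient.

Besides [7], the closest earlier results are the path models for finitely aligned categories in [15, Section 7], [16, Section 6], [11, Section 3] and [10, Section 2]. Subshifts over finite alphabets are treated in [8]. Beyond finite alignment, the boundary of a particular monoid is computed in [14], and tight subsets of posets lacking meets are studied in [1].

Several of our tools have precedents. Decorating a path with compatible data at each of its points, as our *trajectories* do, goes back to the configurations of [6] and [4] and the complete families of filters of [2]. The induction in (3.4) is a version, at a single character, of the normal form arguments of [7, Section 7] and [15]. The Baire category argument in (5.1) is that of Rasiowa and Sikorski [12], and (8.3) adapts the collapsing poset of forcing (see [13]).

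# PART ONE. Arbitrary semigroups

## 2. Constructible sets and characters

▶ Throughout the paper $S$ is a semigroup with zero in which $st=sr\neq0$ implies $t=r$. We assume $S^2\ne\{0\}$, since otherwise there are no characters.

We follow the notation of [7]. Let $S'=S\setminus\{0\}$, and let $\tilde S$ be $S$ with a new unit $1$ adjoined, even if $S$ already has a unit. Write $u\mid v$ when $v\in u\tilde S$. For $u\in\tilde S$, left multiplication by $u$ is a bijection
$$\theta_u: F_u=\{z\in S: uz\ne0\}\longrightarrow E_u=uS\setminus\{0\},$$
and $\theta_u\theta_v=\theta_{uv}$.

The *inverse hull* $\mathfrak H(S)$ is the inverse semigroup generated by the $\theta_s$, for $s\in S$. The domains of its members are the *constructible sets*, and they form a semilattice $\mathfrak E(S)$ under intersection. For a partial bijection $g$ we write $g(X)$ for $g(X\cap\operatorname{dom}g)$.

One says that $S$ has *right local units* if $s\in sS$ for all $s$. It is *finitely aligned* if each $sS\cap tS$ is a finite union of sets $rS$, with $r$ a common multiple of $s$ and $t$. It *admits least common multiples* if a single $r$ always suffices.

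**2.1. Definition.** For $u\in\tilde S$ and finite $\Lambda\subseteq\tilde S$, put
$$F_\Lambda=\{z\in S': tz\neq0\text{ for all }t\in\Lambda\},\qquad [u,\Lambda]=uF_\Lambda\setminus\{0\}.$$
We abbreviate $[u,\{t\}]$ to $[u,t]$. A set $L\subseteq\tilde S$ is *centered* if $F_\Lambda\neq\emptyset$ for every finite $\Lambda\subseteq L$.

Each $[u,\Lambda]$ is constructible or equal to $S'$. It is nonempty if and only if $F_{\Lambda\cup\{u\}}$ is nonempty.

**2.2. Lemma.** *Let $t,u,x\in\tilde S$, and let $\Lambda,\Gamma\subseteq\tilde S$ be finite. Then*

(i) $[u,\Lambda]\cap[u,\Gamma]=[u,\Lambda\cup\Gamma]$,

(ii) $[u,\Lambda]\cap E_{ux}=[ux,\Lambda x]$,

(iii) *$\theta_t\theta_u^{-1}$ has domain $[u,t]$, and $\theta_t\theta_u^{-1}([ux,\Lambda])=[tx,\Lambda\cup\{ux\}]$.*

*Proof.* Point (i) follows from the injectivity of $\theta_u$.

For (ii), suppose $uy=uxz\neq0$ with $y,z\in S$. Then $y=xz$, so $y\in F_\Lambda$ if and only if $z\in F_{\Lambda x}$.

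For (iii), the domain is $\theta_u(F_t)=[u,t]$. The members of $[ux,\Lambda]$ are the $uxz$ with $z\in F_{\Lambda\cup\{ux\}}$. Such an element lies in the domain exactly when $txz\neq0$, and it is then sent to $txz$. $\square$

A *character* is a nonzero multiplicative map $\varphi:\mathfrak E(S)\to\{0,1\}$ with $\varphi(\emptyset)=0$. We put $\varphi(S')=1$, which is automatic if $S'$ is constructible. Characters carry the pointwise order and the topology of pointwise convergence. The maximal ones are the *ultracharacters*.

A *cover* of $X\in\mathfrak E(S)$ is a family of constructible subsets of $X$ such that every nonempty constructible subset of $X$ meets one of them. A character $\varphi$ is *tight* if, whenever $\varphi(X)=1$, it takes the value $1$ on some member of each finite cover of $X$. We use the following facts from [5, Sections 11–12] and [7, Section 14].

**2.3. Proposition.**

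(i) *A character $\varphi$ is an ultracharacter if and only if each $X$ with $\varphi(X)=0$ is disjoint from some $Y$ with $\varphi(Y)=1$.*

(ii) *Given a nonempty, downward directed family of nonempty constructible sets, some ultracharacter equals $1$ on all of them.*

(iii) *The space $\widehat{\mathfrak E}_{\rm tight}$ of tight characters is the closure of the set of ultracharacters. It is locally compact and Hausdorff, and the sets $D(X)=\{\varphi\in\widehat{\mathfrak E}_{\rm tight}:\varphi(X)=1\}$ are compact and open. Those containing a given ultracharacter form a neighborhood base for it.*

If $g\in\mathfrak H(S)\cup\{\theta_1\}$ and $\varphi(\operatorname{dom}g)=1$, define $(g\varphi)(X)=\varphi(g^{-1}(X))$. This is the usual action on characters [5, Section 10], and $(g\varphi)(g(X))=\varphi(X)$. If $h$ is a restriction of $g$ and $h\varphi$ is defined, then $g\varphi=h\varphi$. Each $g$ acts as a homeomorphism and an order isomorphism between open, upward closed sets of characters. Hence the ultracharacters and the tight characters form invariant sets.

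A set $\sigma\subseteq S$ is *directed* if any two of its elements have a common multiple in $\sigma$. We count the empty set as directed, and we write $\tilde\sigma=\sigma\cup\{1\}$. A *string* is a nonempty directed subset of $S'$ containing every divisor in $S$ of each of its members. Its *interior* is
$$\mathring\sigma=\{s\in S: sS\cap\sigma\neq\emptyset\},$$
and it is *open* if $\mathring\sigma=\sigma$.

For a character $\varphi$, the set
$$\sigma_\varphi=\{s\in S:\varphi(E_s)=1\}$$
omits $0$ and is closed under divisors, but it need not be directed. If it is empty, $\varphi$ is a *ground* character.

For a string $\sigma$, let $\varphi_\sigma(X)=1$ when $X\cap\sigma$ is cofinal in $\sigma$, and $\varphi_\sigma(X)=0$ otherwise. By [7, Section 12], which does not assume least common multiples, $\mathfrak H(S)$ acts on strings by partial bijections preserving openness, and $g\sigma$ is defined exactly when $\varphi_\sigma(\operatorname{dom}g)=1$. It follows that $\varphi_\sigma$ is multiplicative and that $g\varphi_\sigma=\varphi_{g\sigma}$.

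The string $\sigma$ is *non-degenerate* if $\varphi_\sigma\neq0$, and *quasi-maximal* if $\varphi_\sigma$ is an ultracharacter. For $u\in\mathring\sigma\cup\{1\}$ put
$$P_u(\sigma)=\{t\in\tilde S:\ tx\neq0\text{ whenever }x\in S\text{ and }ux\in\sigma\}.$$

**2.4. Lemma.** *One has $\varphi_\sigma([u,\Lambda])=1$ if and only if $u\in\mathring\sigma\cup\{1\}$ and $\Lambda\subseteq P_u(\sigma)$. In particular, open strings are non-degenerate.*

*Proof.* If the two conditions hold, then $uS\cap\sigma$ is contained in $[u,\Lambda]$, and it is cofinal in $\sigma$ by directedness.

Conversely, suppose $[u,\Lambda]\cap\sigma$ is cofinal. Then $uS$ meets $\sigma$. If $x\in S$ and $ux\in\sigma$, some multiple $uxy$ lies in $[u,\Lambda]$. Cancelling $u$ gives $xy\in F_\Lambda$, so $tx\ne0$ for all $t\in\Lambda$. $\square$

## 3. Trajectories

Without least common multiples, a constructible set need not have the form $[u,\Lambda]$. We now identify characters which are nevertheless determined by sets of this form.

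**3.1. Definition.** A character $\varphi$ is *aligned* if $\sigma_\psi$ is directed for every $\psi$ in the $\mathfrak H(S)$-orbit of $\varphi$.

**3.2. Definition.** A *trajectory* is a pair $(\sigma,L)$, where $\sigma$ is a string or the empty set and $L=(L_u)_{u\in\tilde\sigma}$ is a family of subsets of $\tilde S$, such that

(i) each $L_u$ is centered and contains $1$,

(ii) if $t,u,x\in\tilde S$ and $ux\in\tilde\sigma$, then $t\in L_u\iff tx\in L_{ux}$,

(iii) $L_1\neq\{1\}$ if $\sigma=\emptyset$.

Its *basic sets* are the $[u,\Lambda]$ with $u\in\tilde\sigma$ and $\Lambda\subseteq L_u$ finite.

One may think of $L_u$ as the set of possible pasts of the trajectory at the point $u$. Since $1\in L_1$, condition (ii) gives $u\in L_u$, so basic sets are nonempty.

Given basic sets $[u,\Lambda]$ and $[v,\Gamma]$, choose $w=ux=vy\in\tilde\sigma$. By (2.2), both contain the basic set $[w,\Lambda x\cup\Gamma y\cup\{w\}]$. So the basic sets are downward directed. Moreover, *for each fixed $u\in\tilde\sigma$, every basic set contains a basic set $[ux,\Lambda]$ with $ux\in\Lambda$.* We will use this repeatedly.

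**3.3. Lemma.** *Let $\varphi$ be a character with $\sigma_\varphi$ directed. For $u\in\tilde\sigma_\varphi$ put*
$$L_u(\varphi)=\{t\in\tilde S:\varphi([u,t])=1\}.$$
*Then $\operatorname{tr}(\varphi)=(\sigma_\varphi,L(\varphi))$ is a trajectory, whose basic sets are the $[u,\Lambda]$ on which $\varphi$ equals $1$.*

*Proof.* By (2.2.i), $\varphi([u,\Lambda])=1$ if and only if $u\in\tilde\sigma_\varphi$ and $\Lambda\subseteq L_u(\varphi)$. This proves the last assertion and (3.2.i). Condition (3.2.ii) follows from (2.2.ii). Every constructible set lies in some $E_s$ or $F_s$ with $s\in S$, which gives (3.2.iii). $\square$

**3.4. Proposition.** *Let $\varphi$ be aligned and let $X$ be constructible. Then $\varphi(X)=1$ if and only if $X$ contains a basic set of $\operatorname{tr}(\varphi)$. Consequently two aligned characters with the same trajectory are equal.*

*Proof.* Sufficiency is clear. For necessity, let $X=\operatorname{dom}(g_n\cdots g_1)$, where each $g_i$ has the form $\theta_s^{\pm1}$. We use induction on $n$, for all aligned characters at once, starting from $n=0$ and $X=S'=[1,\emptyset]$.

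Let $n\geq1$. The character $\psi=g_1\varphi$ is aligned and equals $1$ on $\operatorname{dom}(g_n\cdots g_2)$. That domain therefore contains a basic set $B=[v,\Lambda]$ of $\operatorname{tr}(\psi)$. Then $g_1^{-1}(B)\subseteq X$ and $\varphi(g_1^{-1}(B))=1$. By (3.3) it remains to put $g_1^{-1}(B)$ in the form (2.1).

If $g_1=\theta_s^{-1}$, then $g_1^{-1}(B)=[sv,\Lambda\cup\{v\}]$ by (2.2.iii).

If $g_1=\theta_s$, then $s\in\sigma_\psi$, so after shrinking $B$ we may assume $v=sx$. Now (2.2.iii) gives $g_1^{-1}(B)=[x,\Lambda\cup\{sx\}]$. $\square$

**3.5. Proposition.** *Let $\sigma$ be a non-degenerate string. If $\sigma$ is open, or if $S$ is finitely aligned, then $\varphi_\sigma$ is aligned and its trajectory is $(\mathring\sigma,P(\sigma))$.*

*Proof.* The orbit of $\varphi_\sigma$ consists of characters $\varphi_\tau$, and $\sigma_{\varphi_\tau}=\mathring\tau$ by (2.4). If $\sigma$ is open then so is $\tau$, and $\mathring\tau=\tau$ is directed.

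Suppose instead that $S$ is finitely aligned, and let $s,t\in\mathring\tau$. Being directed, $\tau$ meets $sS\cap tS$. So it meets $rS$ for some common multiple $r$ of $s$ and $t$, and $r\in\mathring\tau$.

In both cases (2.4) identifies the trajectory. $\square$

## 4. Aligned ultracharacters

**4.1. Definition.** A trajectory $(\sigma,L)$ is *decisive* if the following hold for every $u\in\tilde\sigma$.

(i) For all $t\in L_u$ and $r\in S$ there is $x\in\tilde S$, with $ux\in\tilde\sigma$, such that either $r\mid tx$, or $E_r\cap[tx,\Lambda]=\emptyset$ for some finite $\Lambda\subseteq L_{ux}$.

(ii) For all $t\in S\setminus L_u$ there is $x\in\tilde S$, with $ux\in\tilde\sigma$, such that $L_{ux}\cup\{tx\}$ is not centered.

**4.2. Proposition.** *The map $\operatorname{tr}$ is a bijection from the aligned ultracharacters onto the decisive trajectories.*

*Proof.* Injectivity follows from (3.4). We will use the identity
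$$[u,t]\cap[ux,\Lambda]=[ux,\Lambda\cup\{tx\}],\tag{4.2.1}$$
a consequence of (2.2.i–ii).

Let $\varphi$ be an aligned ultracharacter with trajectory $(\sigma,L)$, and let $u\in\tilde\sigma$. If $t\notin L_u$, then by (2.3.i) and (3.4) the set $[u,t]$ is disjoint from a basic set $[ux,\Lambda]$ with $ux\in\Lambda$. By (4.2.1), $F_{\Lambda\cup\{tx\}}=\emptyset$. This proves (4.1.ii).

Now let $t\in L_u$ and $r\in S$. Put $g=\theta_t\theta_u^{-1}$, and consider the aligned ultracharacter $\psi=g\varphi$.

If $\psi(E_r)=0$, then $\varphi(g^{-1}(E_r))=0$, so $g^{-1}(E_r)$ is disjoint from a basic set $[ux,\Lambda]$ with $ux\in\Lambda$. Applying $g$ gives $E_r\cap[tx,\Lambda]=\emptyset$.

If $\psi(E_r)=1$, then $r$ and $t$ both lie in $\tilde\sigma_\psi$, so they have a common multiple $tx\in\tilde\sigma_\psi$. Then $\varphi$ equals $1$ on $g^{-1}(E_{tx})=[ux,tx]$, so $ux\in\tilde\sigma$. This proves (4.1.i).

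Conversely, let $(\sigma,L)$ be decisive. By (3.2.iii) some basic set is constructible, so (2.3.ii) provides an ultracharacter $\varphi$ equal to $1$ on all basic sets. By (4.1.ii) and (4.2.1),
$$\varphi([u,t])=1\iff t\in L_u,\qquad\text{for }u\in\tilde\sigma,\ t\in\tilde S.\tag{4.2.2}$$

For $u\in\tilde\sigma$ and $t\in L_u$, put $\varphi_{u,t}=\theta_t\theta_u^{-1}\varphi$. By (2.2.iii), this character equals $1$ on $[tx,\Lambda]$ whenever $ux\in\tilde\sigma$ and $\Lambda\subseteq L_{ux}$ is finite. Together with (4.1.i), this gives
$$\sigma_{\varphi_{u,t}}=\{r\in S:\ r\mid tx\text{ for some }x\in\tilde S\text{ with }ux\in\tilde\sigma\}.\tag{4.2.3}$$

To see that this set is directed, let $ux_1,ux_2\in\tilde\sigma$. It suffices to find a common multiple $x$ of $x_1$ and $x_2$ with $ux\in\tilde\sigma$. If one $x_i$ equals $1$, take the other. Otherwise choose $ux_1y_1=ux_2y_2\in\sigma$ and cancel $u$.

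We claim that the set of all $\varphi_{u,t}$ is invariant. Let $s\in S$. If $\theta_s\varphi_{u,t}$ is defined, then $\varphi([u,st])=1$. So $st\in L_u$ by (4.2.2), and $\theta_s\varphi_{u,t}=\varphi_{u,st}$.

If $\theta_s^{-1}\varphi_{u,t}$ is defined, then (4.2.3) gives $tx=sy$ with $ux\in\tilde\sigma$ and $y\in\tilde S$. We have $tx\in L_{ux}$, and $\theta_{tx}\theta_{ux}^{-1}$ is a restriction of $\theta_t\theta_u^{-1}$. Thus $\varphi_{u,t}=\varphi_{ux,sy}$, and
$$\theta_s^{-1}\varphi_{u,t}=(\theta_s^{-1}\theta_s\theta_y\theta_{ux}^{-1})\varphi.$$
The map in parentheses is a restriction of $\theta_y\theta_{ux}^{-1}$. Hence $y\in L_{ux}$ by (4.2.2), and $\theta_s^{-1}\varphi_{u,t}=\varphi_{ux,y}$. This proves the claim.

It follows that $\varphi=\varphi_{1,1}$ is aligned. By (4.2.2) and (4.2.3), its trajectory is $(\sigma,L)$. $\square$

Combining (3.4), (3.5) and (4.2) answers the first question of [7, 16.22], in greater generality than it was posed.

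**4.3. Corollary.** *Let $\sigma$ be an open string, or any non-degenerate string if $S$ is finitely aligned. Then $\sigma$ is quasi-maximal if and only if $(\mathring\sigma,P(\sigma))$ is decisive.*

Let $L$ be a maximal centered subset of $\tilde S$. It contains $1$, and $L\neq\{1\}$ because $S^2\neq\{0\}$. We may therefore define a character $\gamma_L$ by
$$\gamma_L(X)=1\iff X\supseteq F_\Lambda\text{ for some finite }\Lambda\subseteq L.$$

**4.4. Theorem.** *Let $S$ be any $0$-left cancellative semigroup. Its aligned ultracharacters are precisely the following.*

(i) *The characters $\varphi_\sigma$, where $\sigma$ is an open string such that $(\sigma,P(\sigma))$ satisfies (4.1.i). These are exactly the open quasi-maximal strings.*

(ii) *The characters $\theta_u\gamma_L$, where $u\in L$ and $L$ is a maximal centered subset of $\tilde S$ with the following property: whenever $t\in L$ and $r\in S$ does not divide $t$, there is a finite $\Lambda\subseteq L$ with $rS\cap tF_\Lambda\subseteq\{0\}$.*

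*The two families are disjoint, and the character determines $\sigma$, respectively $(u,L)$.*

*Proof.* Let $\sigma$ be an open string. Then $(\sigma,P(\sigma))$ satisfies (4.1.ii), because $t\notin P_u(\sigma)$ means that $tx=0$ for some $x$ with $ux\in\sigma$. By (4.3) and (3.5), the strings in (i) are the open quasi-maximal ones, and their characters are aligned. One recovers $\sigma$ as $\sigma_{\varphi_\sigma}$.

For a trajectory $(\emptyset,L)$, condition (4.1.ii) says that $L=L_1$ is maximal centered, and (4.1.i) is the property stated in (ii). By (4.2) and (3.4), the $\gamma_L$ occurring in (ii) are exactly the aligned ground ultracharacters, and $L=L_1(\gamma_L)$. The translate $\theta_u\gamma_L$ is defined exactly when $u\in L$, and it is again an aligned ultracharacter.

Now let $\varphi$ be any aligned ultracharacter, and put $\sigma=\sigma_\varphi$. Suppose first that $\sigma$ is an open string. Centered sets omit $0$, so (3.2.ii) gives $L_u(\varphi)\subseteq P_u(\sigma)$. Then $\varphi\le\varphi_\sigma$ by (3.4) and (2.4), and equality follows from maximality.

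If $\sigma$ is not an open string, there is $u\in\tilde\sigma$ with $uS\cap\sigma=\emptyset$. This $u$ is unique, since a common multiple $ux=u'x'\in\tilde\sigma$ of two such elements forces $x=x'=1$. For any $v\in\tilde\sigma$ we have
$$\sigma_{\theta_v^{-1}\varphi}=\{x\in S: vx\in\sigma\},$$
because $\theta_v(E_x)=E_{vx}$. So $\theta_v^{-1}\varphi$ is a ground character if and only if $v=u$, and $\varphi$ occurs in (ii) exactly once.

The same formula shows that no character in (i) has a ground translate $\theta_v^{-1}\varphi$, so the families are disjoint. $\square$

We can now say for which semigroups the dichotomy of [7, 17.11] holds, with the uniqueness given in [7, 17.10].

**4.5. Corollary.** *The following are equivalent.*

(i) *$\sigma_\varphi$ is directed for every ultracharacter $\varphi$.*

(ii) *Every ultracharacter is aligned.*

(iii) *Every ultracharacter is either $\varphi_\sigma$ for an open string $\sigma$, or $\theta_u\gamma$ for a unique pair consisting of $u\in\tilde S$ and a ground character $\gamma$.*

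*Proof.* Invariance of the ultracharacters gives (i)$\Rightarrow$(ii), and (4.4) gives (ii)$\Rightarrow$(iii).

Assume (iii). An open string is directed, so it suffices to consider $\varphi=\theta_u\gamma$ not coming from an open string. Let $v\in\sigma_\varphi$. The ultracharacter $\theta_v^{-1}\varphi$ does not come from an open string either, so it equals $\theta_w\gamma'$ with $\gamma'$ ground. Then $\varphi=\theta_{vw}\gamma'$, and uniqueness gives $u=vw$. Every member of $\sigma_\varphi$ thus divides $u\in\tilde\sigma_\varphi$, which proves (i). $\square$

## 5. Countable semigroups

The conditions of (4.5) can fail for countable semigroups, as (8.4) will show. Strings may still suffice to recover the tight spectrum by taking closures, with no assumption on common multiples.

**5.1. Theorem.** *Suppose that $S$ is countable, and let*
$$\Omega=\{\varphi_\sigma:\sigma\text{ is an open quasi-maximal string}\}.$$
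*Then $\Omega$ is a $G_\delta$ subset of $\widehat{\mathfrak E}_{\rm tight}$. It is dense if and only if $X\cap XS\neq\emptyset$ for every nonempty constructible set $X$. In particular, it is dense when $S$ has right local units.*

*Proof.* For $X\in\mathfrak E(S)$, consider the following open subsets of $\widehat{\mathfrak E}_{\rm tight}$:
$$U_X=D(X)\cup\bigcup_{Y\cap X=\emptyset}D(Y),\qquad V_X=\{\varphi:\varphi(X)=0\}\cup\bigcup_{x\in X}D(E_x).$$
We claim that $\Omega=\bigcap_X(U_X\cap V_X)$. By (2.3.i), $\bigcap_X U_X$ is the set of ultracharacters. If $\sigma$ is open and $\varphi_\sigma(X)=1$, then $X$ meets $\sigma=\sigma_{\varphi_\sigma}$. This gives one inclusion.

Let $\varphi$ lie in the intersection and put $\sigma=\sigma_\varphi$. Every $X$ with $\varphi(X)=1$ meets $\sigma$, so $\sigma\neq\emptyset$. Applying this to $E_s\cap E_t$, for $s,t\in\sigma$, shows that $\sigma$ is an open string. Applying it to $X\cap E_s$ shows that $X\cap\sigma$ is cofinal in $\sigma$ whenever $\varphi(X)=1$. Thus $\varphi\leq\varphi_\sigma$, and maximality proves the claim. As $\mathfrak E(S)$ is countable, $\Omega$ is a $G_\delta$.

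Assume the stated condition. Each $U_X$ is dense, so by Baire's theorem it suffices to show that $V_X$ meets every nonempty open set $W$. Choose an ultracharacter $\chi\in W$. If $\chi(X)=0$, we are done. Otherwise (2.3.iii) gives a nonempty constructible $Y\subseteq X$ with $D(Y)\subseteq W$. Choose $x\in Y$ with $Y\cap E_x\neq\emptyset$. Then $D(Y\cap E_x)$ is a nonempty subset of $W\cap V_X$.

Conversely, if $\Omega$ is dense and $X\neq\emptyset$, then $X\cap\sigma$ is cofinal in some open string $\sigma$. Pick $x\in X\cap\sigma$ and $p\in S$ with $xp\in\sigma$. Some multiple of $xp$ lies in $X$, hence in $X\cap XS$. $\square$

# PART TWO. Weak alignment

## 6. Weakly aligned semigroups

**6.1. Definition.** We say that $S$ is *weakly aligned* if any $s,t\in S$ have finitely many common multiples $r_1,\dots,r_n$ such that $\{E_{r_1},\dots,E_{r_n}\}$ is a cover of $E_s\cap E_t$.

Finite alignment is the stronger requirement that $E_s\cap E_t$ be the union of the $E_{r_i}$.

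**6.2. Proposition.**

(i) *$S$ admits least common multiples if and only if every character is aligned.*

(ii) *$S$ is weakly aligned if and only if every tight character is aligned.*

*Proof.* (i) If $s,t\in\sigma_\varphi$, then any least common multiple of $s$ and $t$ lies in $\sigma_\varphi$. For the converse, note that $0$ is a least common multiple when $E_s\cap E_t=\emptyset$. Otherwise consider the character equal to $1$ exactly on the sets containing $E_s\cap E_t$. Since it is aligned, some common multiple $r$ has $E_r\supseteq E_s\cap E_t$, and then $rS=sS\cap tS$.

(ii) Suppose $S$ is weakly aligned, $\varphi$ is tight, and $s,t\in\sigma_\varphi$. Then one of the $r_i$ of (6.1) lies in $\sigma_\varphi$. Since the tight characters form an invariant set, they are all aligned.

Conversely, if they are all aligned, the compact set $D(E_s\cap E_t)$ is the union of the open sets $D(E_r)$, with $r$ a common multiple of $s$ and $t$. Choose finitely many $r_i$ which suffice. Any nonempty constructible $X\subseteq E_s\cap E_t$ has $D(X)\neq\emptyset$, so it meets some $E_{r_i}$. $\square$

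When every ultracharacter is aligned, the conditions in (4.4) can be expressed through centered sets alone.

**6.3. Definition.** The *envelope* of an open string $\sigma$ is
$$K(\sigma)=\{r\in S':\ P_u(\sigma)x\text{ is centered whenever }r=ux,\ u\in\sigma,\ x\in S\}.$$

It contains $\sigma$, by (3.5) and (3.2).

**6.4. Theorem.** *Suppose that $S$ is weakly aligned, or more generally satisfies the conditions of (4.5). Then the ultracharacters of $\mathfrak E(S)$ are, without repetition,*

(i) *the $\varphi_\sigma$, where $\sigma$ is an open string which is maximal among the strings contained in $K(\sigma)$;*

(ii) *the $\theta_u\gamma_L$, where $u\in L$ and $L$ is a maximal centered subset of $\tilde S$ such that $Ls$ is not centered for any $s\in S$.*

*Proof.* By (4.4), we need only identify the open quasi-maximal strings and the ground ultracharacters.

(i) Let $\sigma$ be open and quasi-maximal, let $\tau$ be a string properly containing it, and pick $r\in\tau\setminus\sigma$. By (2.3.i) and (3.4), $E_r$ is disjoint from some $[u,\Lambda]$ with $u\in\sigma$ and $u\in\Lambda\subseteq P_u(\sigma)$. Take a common multiple $ux\in\tau$ of $u$ and $r$. Since $r\notin\sigma$, we have $x\in S$. Now
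$$[ux,\Lambda x]=[u,\Lambda]\cap E_{ux}\subseteq[u,\Lambda]\cap E_r=\emptyset.$$
As $ux\in\Lambda x$, this gives $F_{\Lambda x}=\emptyset$. So $ux\notin K(\sigma)$, and $\tau\not\subseteq K(\sigma)$.

Conversely, let $\sigma$ be maximal in its envelope, and choose an ultracharacter $\psi\geq\varphi_\sigma$. Then $\sigma_\psi$ is a string containing $\sigma$. If $u\in\sigma$ and $ux\in\sigma_\psi$, then
$$P_u(\sigma)x\subseteq L_u(\psi)x\subseteq L_{ux}(\psi),$$
and the last set is centered. Thus $\sigma_\psi\subseteq K(\sigma)$, so $\sigma_\psi=\sigma$. By (4.4), $\psi=\varphi_\sigma$.

(ii) Let $L$ be maximal centered. Since $1\in L$ and $F_\Lambda\cap E_s=[s,\Lambda s]$, the set $Ls$ fails to be centered exactly when $E_s$ is disjoint from $F_\Lambda$ for some finite $\Lambda\subseteq L$. Every ground ultracharacter is some $\gamma_L$, and by (2.3.i) this $L$ has the required property.

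Conversely, suppose $L$ has that property, and choose an ultracharacter $\psi\geq\gamma_L$. Then $\psi(E_s)=0$ for all $s\in S$. The centered set $L_1(\psi)$ contains $L$, so it equals $L$. Hence $\psi=\gamma_L$ by (3.4). $\square$

For the semigroup of a left cancellative category, all arrows in a set $P_u(\sigma)x$ as in (6.3) have the same source, so $K(\sigma)=S'$. Part (i) then extends the description of ultracharacters by maximal directed hereditary sets from finitely aligned to weakly aligned categories.

More generally, if $S$ has right local units, then every string is open. Under the hypothesis of (6.4), all quasi-maximal strings are then maximal if and only if each non-maximal string $\sigma$ can be enlarged within $K(\sigma)$.

## 7. The tight spectrum

**7.1. Definition.** A trajectory $(\sigma,L)$ is *tight* if the following holds. Given $u\in\tilde\sigma$ and finite sets
$$\Lambda\subseteq L_u,\qquad\Gamma\subseteq S\setminus L_u,\qquad Y\subseteq\{y\in S: uy\notin\sigma\},$$
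with $\Lambda\cap S\neq\emptyset$, there are $p\in\tilde S$ and a finite $\Delta\subseteq\tilde S$ such that
$$\emptyset\neq[p,\Delta]\subseteq F_\Lambda\setminus\Big(\bigcup_{t\in\Gamma}F_t\ \cup\ \bigcup_{y\in Y}E_y\Big).$$

We identify a trajectory with the set $\{(u,t):u\in\tilde\sigma,\ t\in L_u\}$, and give the trajectories the topology induced from $\{0,1\}^{\tilde S\times\tilde S}$.

**7.2. Theorem.** *A $0$-left cancellative semigroup $S$ is weakly aligned if and only if*
$$\varphi\longmapsto\{(u,t)\in\tilde S\times\tilde S:\varphi([u,t])=1\}$$
*is a homeomorphism from $\widehat{\mathfrak E}_{\rm tight}$ onto the space of tight trajectories.*

*Proof.* If the values of this map are trajectories, then $\sigma_\varphi$ is directed for every tight $\varphi$, and $S$ is weakly aligned by (6.2.ii).

Assume from now on that $S$ is weakly aligned. Then all tight characters are aligned, the map is $\operatorname{tr}$, and it is injective by (3.4).

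We first show that its values are tight. Let $\varphi$ be tight, and let $u,\Lambda,\Gamma,Y$ be as in (7.1) for $\operatorname{tr}(\varphi)$. The tight character $\theta_u^{-1}\varphi$ equals $1$ on $F_\Lambda$. It vanishes on $F_t$ for $t\in\Gamma$, and on $E_y$ for $y\in Y$. Some ultracharacter $\chi$ has the same values on these finitely many sets. By (2.3.i), there is $X\subseteq F_\Lambda$ with $\chi(X)=1$ which is disjoint from all these $F_t$ and $E_y$. By (3.4), $X$ contains a nonempty set $[p,\Delta]$, as required.

To prove surjectivity, let $(\sigma,L)$ be a tight trajectory. Consider the quadruples $q=(u,\Lambda,\Gamma,R)$ in which $u\in\tilde\sigma$ and the other entries are finite sets satisfying
$$u\in\Lambda\subseteq L_u,\qquad\Lambda\cap S\neq\emptyset,\qquad\Gamma\subseteq S\setminus L_u,\qquad R\subseteq S\setminus\sigma.$$
They exist by (3.2.iii). Each defines a compact set
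$$C_q=D([u,\Lambda])\setminus\Big(\bigcup_{t\in\Gamma}D([u,t])\ \cup\ \bigcup_{r\in R}D(E_r)\Big).$$

We claim that $C_q\neq\emptyset$. For each $r\in R$, choose finitely many common multiples $w$ of $u$ and $r$ such that the $E_w$ cover $E_u\cap E_r$. When $u=1$, take $w=r$. No such $w$ lies in $\tilde\sigma$, because $r\notin\sigma$. So $w=uy$ with $y\in S$ and $uy\notin\sigma$. Choose one $y$ for each $w$, let $Y$ be the resulting finite set, and let $Z=[p,\Delta]$ be given by (7.1).

Since $Z\subseteq F_\Lambda\subseteq F_u$, the set $\theta_u(Z)$ is a nonempty constructible subset of $[u,\Lambda]$. By injectivity of $\theta_u$, it misses $[u,t]$ for $t\in\Gamma$, and $E_{uy}$ for $y\in Y$. For $r\in R$, the constructible set $\theta_u(Z)\cap E_r$ lies in $E_u\cap E_r$ and misses every member of the chosen cover, so it is empty. Therefore $\emptyset\neq D(\theta_u(Z))\subseteq C_q$, proving the claim.

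Given quadruples $q_1$ and $q_2$, choose $w=u_1x_1=u_2x_2\in\tilde\sigma$ and put
$$q=(w,\ \Lambda_1x_1\cup\Lambda_2x_2,\ \Gamma_1x_1\cup\Gamma_2x_2,\ R_1\cup R_2).$$
This is again a quadruple of the above kind, by (3.2.ii), and $C_q\subseteq C_{q_1}\cap C_{q_2}$, by (2.2). By compactness, some tight character $\varphi$ belongs to every $C_q$.

Then $\sigma_\varphi=\sigma$, and $L_u(\varphi)=L_u$ for every $u$ occurring as the first entry of a quadruple. If $\sigma=\emptyset$, this includes $u=1$. Otherwise it includes every $u\in\sigma$, and (3.2.ii) gives $L_1(\varphi)=L_1$ as well. Thus $\operatorname{tr}(\varphi)=(\sigma,L)$.

Finally, $\widehat{\mathfrak E}_{\rm tight}\cup\{0\}$ is closed in $\{0,1\}^{\mathfrak E(S)}$, hence compact. Extend our map by sending $0$ to $\{(1,1)\}$, which is not a trajectory. The extension is injective. It is continuous because the coordinate $(1,1)$ is constant and every other coordinate is evaluation at a constructible set. It is therefore a homeomorphism onto its image. $\square$

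Together with (3.4) and (3.5), this answers the third question of [7, 16.22].

**7.3. Corollary.** *Let $\sigma$ be an open string in a weakly aligned semigroup, or any non-degenerate string in a finitely aligned one. Then $\varphi_\sigma$ is tight if and only if $(\mathring\sigma,P(\sigma))$ satisfies (7.1).*

## 8. Examples

Let $S=P\cup\{0\}$, where $P$ is a left cancellative monoid. The constructible sets are right ideals of $P$, and they include the principal ones. So (6.1) asks that every element of $sP\cap tP$ have a common multiple in $P$ with some $r_i$. This holds, for instance, whenever any two principal right ideals of $P$ intersect. The monoids studied in [3] show that it is strictly weaker than finite alignment.

**8.1. Proposition.** *Let $\mathcal O$ be the ring of integers of a number field, and let $P=\mathcal O\times(\mathcal O\setminus\{0\})$, with $(b,a)(d,c)=(b+ad,ac)$. Then $P\cup\{0\}$ is weakly aligned. It is not finitely aligned if the class number exceeds one.*

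*Proof.* For $s=(b,a)$ and $t=(d,c)$ we have
$$sP\cap tP=\big((b+a\mathcal O)\cap(d+c\mathcal O)\big)\times\big((a\mathcal O\cap c\mathcal O)\setminus\{0\}\big).$$
The first factor is a finite, possibly empty, union of cosets $e_i+ac\mathcal O$. Put $r_i=(e_i,ac)$. If $(e,f)\in sP\cap tP$ and $e\in e_i+ac\mathcal O$, then $(e,fac)$ is a common multiple of $(e,f)$ and $r_i$.

If the class number exceeds one, then $\mathcal O$ is not factorial, so some ideal $J=a\mathcal O\cap c\mathcal O$ is not principal. Finite alignment, applied with $b=d=0$, would make $J$ a finite union of ideals $f_j\mathcal O\subsetneq J$. Each of these lies in $J\mathfrak p_j$ for a maximal ideal $\mathfrak p_j$. But the Chinese remainder theorem provides an element of $J$ outside every $J\mathfrak p_j$. $\square$

If $S_1$ and $S_2$ are weakly aligned monoids with zero, then so is $(S_1'\times S_2')\cup\{0\}$, where a product is zero when either coordinate is. Indeed, its constructible sets are products of constructible sets, and the product of two covers is a cover.

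Take $S_1$ from (8.1), with class number greater than one, and let $S_2$ be the monoid of a subshift with a forbidden word. The product is not finitely aligned, as one sees by projecting onto the first coordinate. Being a monoid with zero divisors, it does not come from a category. Theorems (6.4) and (7.2) apply to it.

Our remaining examples come from a poset $Q$ with a least element $o$. Let
$$S(Q)=\{(p,q):p\le q\}\cup\{0\},$$
with $(p,q)(q,r)=(p,r)$ and all other products zero. This semigroup is $0$-left cancellative and has right local units. For $p\in M\subseteq Q$ put
$$\sigma(p,M)=\{(p,q):p\le q\in M\}.$$
The strings are the $\sigma(p,M)$ with $M$ directed and downward closed. Call $M$ *consistent* if each of its finite subsets has an upper bound in $Q$.

**8.2. Lemma.** *The ultracharacters for $S(Q)$ correspond to the pairs $(p,M)$, where $M$ is a maximal consistent set and $p\in M$. Such an ultracharacter is aligned if and only if $M$ is directed. There are no ground characters.*

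*Proof.* Write $U(A)$ for the set of upper bounds of a finite set $A\subseteq Q$. The map $\theta_{(p,q)}$ sends $\{q\}\times U(\{q\})$ onto $\{p\}\times U(\{q\})$ by changing the first coordinate. By induction, every nonempty constructible set has the form $\{p\}\times U(A)$ with $p\in A$. All these sets are constructible, being equal to $\theta_{(o,p)}^{-1}\big(\bigcap_{a\in A}E_{(o,a)}\big)$.

A character $\varphi$ is therefore determined by the unique $p$ with $\varphi(E_{(p,p)})=1$, together with the consistent set
$$M=\{q:\varphi(\{p\}\times U(\{p,q\}))=1\}.$$
In particular it is not a ground character. Conversely, for any consistent $M$ containing $p$, some character equals $1$ on all the sets $\{p\}\times U(\{p,q\})$ with $q\in M$. So maximal characters correspond to maximal $M$.

The orbit of $(p,M)$ consists of the $(p',M)$ with $p'\in M$, and the associated subsets of $S(Q)$ are the $\sigma(p',M)$. As $o\in M$, these are all directed if and only if $M$ is. $\square$

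**8.3. Proposition.** *There is a $0$-left cancellative semigroup with right local units having no aligned ultracharacters, no quasi-maximal strings and no ground characters. In particular, countability cannot be dropped from (5.1).*

*Proof.* Let $Q$ consist of the finite words over an uncountable alphabet, ordered by prefix, together with one new element $a_\alpha$ for each letter $\alpha$. Place $a_\alpha$ above the empty word and below exactly those words in which $\alpha$ occurs.

A bounded finite set is bounded by a word, and that word can be prolonged by $\alpha$. So a maximal consistent set $M$ contains every $a_\alpha$. If $M$ were directed, it would contain a word involving $\alpha$ for every letter $\alpha$. But the words in $M$ form a chain, so they involve only countably many letters.

By (8.2), there are no aligned ultracharacters and no ground characters. All strings are open, so none is quasi-maximal, by (3.5). $\square$

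▶ For the rest of the paper $T$ is an infinite *tree*, that is, an infinite set of finite sequences of natural numbers which is closed under prefixes. It is *well-founded* if it has no infinite branch.

Let $Q_T$ consist of $T$, ordered by prefix, and new elements $a$, $b$, and $c_w$ for $w\in T$. The root $o$ of $T$ is the least element. The only other new relations place $c_w$ above $a$, $b$ and the prefixes of $w$, including $w$ itself.

**8.4. Proposition.** *The semigroup $S(Q_T)$ is not weakly aligned. It satisfies the conditions of (4.5) if and only if $T$ is well-founded.*

*Proof.* The nonzero common multiples of $(o,a)$ and $(o,b)$ are the $(o,c_w)$, and the $E_{(o,c_w)}$ are infinitely many distinct singletons. So (6.1) fails.

Let $M$ be maximal consistent, so that $M\cap T$ is a chain. If $M$ contains some $c_w$, or if this chain is finite, then $M$ is bounded by some $c_w$. It then equals the directed set $\{q:q\leq c_w\}$. Otherwise $M$ consists of $a$, $b$ and an infinite branch, and it is not directed. Every infinite branch arises in this way, so (8.2) completes the proof. $\square$

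Next let $Q_T'$ consist of $T\times\{0,1\}$ with the product order, a new least element $o$, and new maximal elements $c_w$ for $w\in T$. The elements strictly below $c_w$ are $o$ and the $(v,0)$ with $v\le w$.

Put $H=T\times\{1\}$. Since $H$ is upward closed, $I=\{(o,h):h\in H\}\cup\{0\}$ is an ideal of $S(Q'_T)$. Let $S_T$ be the Rees quotient $S(Q'_T)/I$, which is $0$-left cancellative and has right local units.

**8.5. Proposition.** *The semigroup $S_T$ admits least common multiples. All its quasi-maximal strings are maximal if and only if $T$ is well-founded.*

*Proof.* Every bounded pair in $Q'_T$ has a least upper bound. So $S(Q'_T)$ admits least common multiples, and so does its Rees quotient. The strings of $S_T$ are the strings $\sigma=\sigma(p,M)$ of $S(Q'_T)$ which avoid $I$.

We claim that a nonzero element $(p,r)$ lies outside $K(\sigma)$ exactly when $r\in H$ and $M\cap H=\emptyset$. Let $u=(p,q)\in\sigma$ and $x=(q,r)$. The nonzero members of $P_u(\sigma)x$ share the right unit $(r,r)$, so this set is centered unless it contains $0$. It contains $0$ exactly when $r\in H$ and $(o,q)\in P_u(\sigma)$. By directedness, the latter is equivalent to $M\cap H=\emptyset$. Since one may always take $q=p$, the claim follows.

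By (6.4), $\sigma$ is thus quasi-maximal but not maximal if and only if $M\cap H=\emptyset$, there are larger strings $\sigma(p,M')$, and $M'$ meets $H$ for all of them.

In that case $M$ contains no $c_w$, since $\sigma$ is not maximal. So $M$ is a chain in $\{o\}\cup(T\times\{0\})$. This chain is infinite, for otherwise it could be enlarged to some $\{q:q\le c_w\}$, which misses $H$. Hence $T$ has an infinite branch.

Conversely, given an infinite branch $B$, let $p$ be the least element of $T\times\{0\}$ and let $M=\{o\}\cup(B\times\{0\})$. The only string properly containing $\sigma(p,M)$ is $\sigma(p,M')$, with $M'=\{o\}\cup(B\times\{0,1\})$. So $\sigma(p,M)$ is quasi-maximal and not maximal. $\square$

**8.6. Corollary.** *No Borel condition on the multiplication table, and hence no set of first-order axioms, characterizes either of the following:*

(i) *the conditions of (4.5), among countable $0$-left cancellative semigroups;*

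(ii) *the property that every quasi-maximal string is maximal, among countable $0$-left cancellative semigroups admitting least common multiples.*

*Proof.* The semigroups $S(Q_T)$ and $S_T$ are infinite subsemigroups of the corresponding countable semigroups for the full tree. List their elements according to fixed enumerations of the latter. Their multiplication tables, as points of $\mathbb N^{\mathbb N\times\mathbb N}$, are then Borel functions of $T$.

By (8.4) and (8.5), a Borel characterization would make the set of infinite well-founded trees Borel. There are only countably many finite trees, so the set of all well-founded trees would be Borel. But its complement is complete analytic [9, 27.1]. $\square$
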